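\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Antichains and Partial Orders inside\\ Many-One Degrees without Injury}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1981 Odifreddi asked whether a nonrecursive many-one degree which splits
into several one-one degrees must contain infinitely many pairwise
incomparable ones. After partial answers by D\"egtev, Batyrshin and Cintioli,
the question was settled in 2026 by Richter, Stephan and Zhang. They showed by
finite injury that if a set $A$ is infinite, coinfinite and not a cylinder,
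then all recursive partial orders occur effectively among the one-one degrees
inside the finite-one degree of $A$.

The present work gives a short proof of this theorem. A greedy rule, recursive
in the halting problem, colours the natural numbers such that every colour
occurs in every infinite co-r.e.\ set. The required sets are then given by an
explicit formula in terms of an approximation to the colouring, and they are
verified by a single count. The same argument covers antichains, all
recursively enumerable preorders and bounded finite-one reducibility.
\end{abstract}

\section{Introduction}

\noindent
Post \cite{Po1944} introduced many-one and one-one reducibility. Each many-one
degree is a union of one-one degrees, and it is called irreducible if there is
only one of them. Young \cite{Yo1966} found a copy of every countable linear
order among the one-one degrees of each nonrecursive nonirreducible many-one
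degree. D\"egtev \cite{De1976} obtained infinite antichains in those of these
degrees which are recursively enumerable (r.e.), and Odifreddi
\cite[Problem 5]{Od1981} asked whether they exist in all of them. Positive
answers were given by Batyrshin \cite{Ba2021} for the limit-recursive degrees
and by Cintioli \cite{Ci2026a} for the degrees of $m$-rigid sets.

Richter, Stephan and Zhang \cite[Section 2]{RSZ2026} solved the problem in
general. Their solution stays inside a single degree of finite-one
reducibility, a reducibility studied earlier by Maslova \cite{Ma1979}. They
consider sets $B_i = h_i^{-1}(A)$, where the $h_i$ are recursive finite-one
surjections. If $h_i$ takes the value $y$ more often than $h_j$ takes values
up to $y$, then a one-one reduction from $B_i$ to $B_j$ reveals some $y'>y$
with $A(y')=A(y)$; and if such a $y'$ can be computed for almost all $y$, then
$A$ is a cylinder. To exploit this, they assign a movable marker to each
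potential reduction between two of the sets and resolve the conflicts between
the markers by finite injury. One construction gives antichains. A second one,
with further requirements and a harder proof that the $h_i$ stay finite-one,
gives partial orders.

The present work takes over from \cite{RSZ2026} the form of the sets $B_i$ and
the two observations just described, and it replaces both constructions. The
point is that the $h_i$ need not react to reductions at all. For any given
reduction, the numbers $y$ for which it reveals a $y'$ form an r.e.\ set. It
is therefore enough to let $h_i$ outnumber $h_j$ on one fixed set which has
only cofinite r.e.\ supersets. Infinitely many disjoint sets of this kind are
easy to compute from the halting problem $K$, before any $h_i$ is defined. To
get recursive functions $h_i$ from them, one acts on every guess of an
approximation and gives each guess so much weight that it outweighs all
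earlier errors.

Two papers of Cintioli are close in method. In \cite{Ci2026a} he obtains
antichains for $m$-rigid $A$ by duplicating the bits of $A$ along disjoint
recursive sets. In \cite{Ci2026b} he shows that a nonrecursive many-one degree
contains either one or infinitely many finite-one degrees. There he already
uses the oracle $K$ to choose points outside the domains of partial-recursive
functions and only afterwards builds a recursive surjection with large fibres
at these points. His oracle construction has injuries and the large fibres are
infinite, as his aim is to leave the finite-one degree of $A$. The colouring in
Claim~\ref{cl-colour} below is the familiar diagonalisation which produces
bi-immune sets, applied to co-r.e.\ sets; sets without infinite co-r.e.\
subsets were studied by Webb \cite{We2022} under the name $\Pi^0_1$-immune.
For general background the reader is referred to Rogers \cite{Ro1967}.

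\section{Partial orders inside finite-one degrees}

\noindent
Sets are subsets of $\N = \{0,1,2,\ldots\}$, and $A(x)$ is $1$ for $x \in A$
and $0$ otherwise. ``Almost all'' means all but finitely many. Let
$W_0,W_1,\ldots$ be a standard numbering of the r.e.\ sets and let
$\pair{y}{s} = (y+s)(y+s+1)/2+s$; this is a bijection from $\N^2$ to $\N$
which is strictly increasing in each argument. The proof uses the Limit Lemma
of Shoenfield \cite{Sh1959}: every total $K$-recursive function is the
pointwise limit of a uniformly recursive sequence of functions.

\begin{defn}
A recursive function $g$ with $A(x) = B(g(x))$ for all $x$ is called a
\emph{many-one reduction} from $A$ to $B$. It is \emph{finite-one} if all
fibres $g^{-1}(y)$ are finite, \emph{bounded finite-one} if their sizes have a
common bound and \emph{one-one} if it is injective. A set $A$ is a
\emph{cylinder} if every set which is many-one reducible to $A$ is also
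one-one reducible to $A$. A \emph{preorder} is a reflexive and transitive
relation.
\end{defn}

\noindent
The set $A \times \N$ is many-one equivalent to $A$, and a many-one reduction
$g$ to $A$ gives the one-one reduction $x \mapsto \pair{g(x)}{x}$ to
$A \times \N$. Hence $A$ is a cylinder iff it is one-one equivalent to
$A \times \N$ iff its one-one degree is the greatest in its many-one degree.

For recursive partial orders and one-one reducibility, the following is the
main theorem of Richter, Stephan and Zhang \cite[Section 2]{RSZ2026}. They
outline the extension to bounded finite-one reducibility at the end of their
Section~4.

\begin{theorem} \label{thm-main}
Let $\sqsubseteq$ be an r.e.\ preorder on $\N$. There are uniformly recursive
finite-one surjections $h_0,h_1,\ldots$ from $\N$ to $\N$ such that, for every
set $A$, the sets $B_i = h_i^{-1}(A)$ have the following properties.
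\begin{enumerate}
\item[(a)] Each $B_i$ is finite-one reducible to $A$, and $A$ is one-one
  reducible to $B_i$.
\item[(b)] If $i \sqsubseteq j$ then $B_i$ is one-one reducible to $B_j$.
\item[(c)] If $i \not\sqsubseteq j$ and $A$ is infinite, coinfinite and not a
  cylinder, then there is no bounded finite-one reduction, and in particular
  no one-one reduction, from $B_i$ to $B_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
One starts with a colouring which depends neither on $A$ nor on $\sqsubseteq$.

\begin{claim} \label{cl-colour}
There is a $K$-recursive function $c: \N \to \N$ such that, for each $i$,
every r.e.\ set which contains almost all $y$ with $c(y)=i$ is cofinite.
\end{claim}

\noindent
For $y = 0,1,2,\ldots$ let
\[
  d(y) = \min \bigl\{ \pair{e}{i} : y \notin W_e \text{ and }
         \pair{e}{i} \neq d(z) \text{ for all } z<y \bigr\}
\]
and let the colour $c(y)$ be the second component of $d(y)$. The minimum
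exists because some $W_e$ is empty. So $c$ and $d$ are total and
$K$-recursive, and $d$ is one-one.

Let $W_e$ be coinfinite and let $i$ be given. As $d$ is one-one, there is a
$y \notin W_e$ with $d(y) > \pair{e}{i}$. By the minimality of $d(y)$, one has
$\pair{e}{i} = d(z)$ for some $z<y$, and this $z$ has colour $i$ and lies
outside $W_e$. Thus every coinfinite r.e.\ set omits a number of colour $i$.
It even omits infinitely many, since it remains coinfinite and r.e.\ when
finitely many numbers are added. This proves the claim.

\begin{constr} \label{constr-main}
By the Limit Lemma, $c$ is the pointwise limit of uniformly recursive
functions $c_0,c_1,\ldots$; altering one value if necessary, assume
$c_0(0) \neq c_1(0)$. Let
\[
  T_y = \{ s \geq 1 : c_s(z) \neq c_{s-1}(z) \text{ for some } z \leq y \}.
\]
These sets are finite, the relation $s \in T_y$ is recursive and
$1 \in T_0 \subseteq T_1 \subseteq \ldots$\,.

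Cut $\N$ into the consecutive blocks $I_0 = \{0\}$ and
$I_n = \{x : n! \leq x < (n+1)!\}$ for $n \geq 1$. For
$x \in I_{\pair{y}{s}}$ put $p(x) = y$; one thinks of $x$ as a copy of $y$.
Now let
\[
  R_i = \bigcup \bigl\{ I_{\pair{y}{s}} : s = 0 \ \text{ or } \
        (s \in T_y \text{ and } c_s(y) \sqsubseteq i) \bigr\}.
\]
The sets $R_i$ are infinite and uniformly r.e., so there are uniformly
recursive bijections $r_i: \N \to R_i$. Define $h_i(x) = p(r_i(x))$.
\end{constr}

\noindent
Three further claims verify that these functions are as required.

\begin{claim} \label{cl-positive}
Each $h_i$ is surjective and finite-one, and (a) and (b) hold.
\end{claim}

\noindent
The copies of $y$ in $R_i$ include the nonempty block $I_{\pair{y}{0}}$, and
they all lie in the finitely many blocks $I_{\pair{y}{s}}$ with
$s \in T_y \cup \{0\}$. Hence $h_i$ is a surjective finite-one reduction from
$B_i$ to $A$, and $y \mapsto \min h_i^{-1}(y)$ is a one-one reduction from $A$
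to $B_i$. If $i \sqsubseteq j$ then $R_i \subseteq R_j$ by transitivity. So
$g = r_j^{-1} \circ r_i$ is total, recursive and one-one. It satisfies
$h_j \circ g = h_i$ and therefore reduces $B_i$ to $B_j$.

\begin{claim} \label{cl-count}
If $i \not\sqsubseteq j$ and $c(y) = i$ then
\[
  |\{x : h_i(x) = y\}| \; > \; y \cdot |\{x : h_j(x) \leq y\}|.
\]
\end{claim}

\noindent
Let $t = \max T_y$ and $n = \pair{y}{t}$; then $t \geq 1$ and $n > y$. The
approximation at $y$ does not change after $t$, so $c_t(y) = i$. Hence $I_n$
is contained in $R_i$ and disjoint from $R_j$. In particular, $h_i$ takes the
value $y$ at least $|I_n| = n \cdot n!$ times.

Now consider a block $I_{\pair{z}{s}} \subseteq R_j$ with $z \leq y$. Here
$s=0$ or $s \in T_z \subseteq T_y$, so $s \leq t$ and $\pair{z}{s} \leq n$. As
the block is not $I_n$, it comes before $I_n$ and consists of numbers below
$n!$. So $h_j$ takes values up to $y$ at most $n!$ times, and the claim
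follows from $n > y$.

\begin{claim} \label{cl-negative}
Let $A$ be infinite and coinfinite, let $i \not\sqsubseteq j$ and let $g$ be a
bounded finite-one reduction from $B_i$ to $B_j$. Then $A$ is a cylinder.
Thus (c) holds.
\end{claim}

\noindent
Define a partial-recursive function $f$ as follows: on input $y$, search for
the least $x$ with $h_i(x) = y$ and $h_j(g(x)) > y$, and output $h_j(g(x))$.
Whenever the search succeeds,
\begin{equation} \label{eq-self}
  f(y) > y \quad \text{and} \quad A(f(y)) = A(y),
\end{equation}
because $A(h_j(g(x))) = B_j(g(x)) = B_i(x) = A(y)$. Whenever it fails, $g$
maps $\{x : h_i(x) = y\}$ into $\{x : h_j(x) \leq y\}$. If $b$ bounds the
sizes of the fibres of $g$, then Claim~\ref{cl-count} rules this out for all
$y \geq b$ of colour $i$. The domain of $f$ is r.e., so by
Claim~\ref{cl-colour} it is cofinite.

The rest is the usual padding argument, as in \cite{RSZ2026}. Since $A$ is
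infinite and coinfinite, a finite table extends $f$ to a total recursive
function which satisfies (\ref{eq-self}) for all $y$. Let $u$ be a many-one
reduction from some set $C$ to $A$. For $x = 0,1,2,\ldots$ let $v(x)$ be the
first term of the strictly increasing sequence
$u(x), f(u(x)), f(f(u(x))), \ldots$ which differs from all $v(x')$ with
$x'<x$. Then $v$ is recursive and one-one, and $A(v(x)) = A(u(x)) = C(x)$.
Hence $A$ is a cylinder.
\end{proof}

\begin{rem}
For $A$ as in (c), one can also have all $B_i$ strictly above $A$, even with
respect to bounded finite-one reducibility. Add a new element $\bot$ strictly
below all others, apply Theorem~\ref{thm-main} to the enlarged preorder and
discard $B_\bot$. A bounded finite-one reduction from a remaining $B_i$ to
$A$, followed by the one-one reduction from $A$ to $B_\bot$, would
contradict (c).
\end{rem}

\section{Antichains inside many-one degrees}

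\noindent
The other forms in which Richter, Stephan and Zhang \cite{RSZ2026} state their
result are special cases of Theorem~\ref{thm-main}. The first is their
dichotomy for antichains.

\begin{corollary} \label{cor-antichain}
For every infinite and coinfinite set $A$ there are sets $B_0,B_1,\ldots$ in
the finite-one degree of $A$, given by uniformly recursive reductions to $A$,
such that $A$ is one-one reducible to each of them. If $A$ is a cylinder then
they all have the one-one degree of $A$; otherwise they are pairwise
incomparable under one-one reducibility.
\end{corollary}

\begin{proof}
Take equality for $\sqsubseteq$. If $A$ is a cylinder then each $B_i$, being
many-one reducible to $A$, is one-one reducible to $A$. Otherwise (c) applies.
\end{proof}

\noindent
The second contains the answer to Odifreddi's question. Its part on arbitrary
countable orders uses, as in \cite{RSZ2026}, the theorem of Mostowski
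\cite{Mo1938} that some recursive partial order on $\N$ contains an isomorphic
copy of every countable partial order.

\begin{corollary}
Let $\mathbf a$ be a nonrecursive many-one degree or finite-one degree which
is not a single one-one degree. Then the one-one degrees inside $\mathbf a$
contain an infinite antichain and, more generally, a copy of every countable
partial order. The same holds for the bounded finite-one degrees inside
$\mathbf a$.
\end{corollary}

\begin{proof}
Any two cylinders in $\mathbf a$ are one-one equivalent, so some
$A \in \mathbf a$ is not a cylinder. Being nonrecursive, $A$ is infinite and
coinfinite. Apply Theorem~\ref{thm-main} to equality and to Mostowski's order,
respectively. By (a) the sets $B_i$ lie in $\mathbf a$, and by (b) and (c)
both reducibilities order them as $\sqsubseteq$ orders their indices.
\end{proof}

\section{Conclusion}

\noindent
The present work derives the embedding theorem of Richter, Stephan and Zhang
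from a colouring and a count. As in their work, the functions $h_i$ are
uniformly recursive and do not depend on $A$. All that is left of the priority
ordering is the minimum in the definition of $d(y)$, and this choice is never
revised. The following paragraphs record what has become of the three main
tasks of the original proof.

\medskip
\noindent
{\bf (a) Keeping the fibres finite.}
In \cite{RSZ2026} the fibres of one function grow in response to those of
another, and an analysis of the markers shows that this process stops. In
Construction~\ref{constr-main} all block sizes are fixed in advance, and the
fibres are finite because the approximation to $c$ converges.

\medskip
\noindent
{\bf (b) Providing the wanted reductions.}
In \cite{RSZ2026} these need their own family of requirements and a finite
correction which depends on $A$. Here they are the inclusions
$R_i \subseteq R_j$, so they are uniform in $i,j$ and independent of $A$.

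\medskip
\noindent
{\bf (c) Excluding the unwanted reductions.}
In \cite{RSZ2026} the marker of such a reduction has to visit almost every
number in order to define the selfreduction there. Here the selfreduction
appears only in the verification and is checked on a single colour, after
which Claim~\ref{cl-colour} shows that its domain is cofinite. The factor $y$
in Claim~\ref{cl-count} absorbs every constant, so bounded finite-one
reductions need no separate treatment.

\begin{thebibliography}{99}

\bibitem{Ba2021}
Ilnur I.~Batyrshin. On 1-degrees inside m-degrees.
\emph{Lobachevskii Journal of Mathematics}, 42(12):2740--2743, 2021.

\bibitem{Ci2026a}
Patrizio Cintioli. Rigid many-one degrees contain infinite antichains of
1-degrees. arXiv:2602.19960, 2026.

\bibitem{Ci2026b}
Patrizio Cintioli. Every nonrecursive many-one degree contains either one or
infinitely many finite-one degrees. arXiv:2609.00419, 2026.

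\bibitem{De1976}
A.~N.~D\"egtev. Partially ordered sets of 1-degrees, contained in recursively
enumerable m-degrees. \emph{Algebra and Logic}, 15(3):153--164, 1976.

\bibitem{Ma1979}
T.~M.~Maslova. Bounded m-reducibilities (in Russian).
\emph{Veroyatnostnye Metody i Kibernetika}, 15:51--60, Kazan University, 1979.

\bibitem{Mo1938}
Andrzej Mostowski. \"Uber gewisse universelle Relationen.
\emph{Annales de la Soci\'et\'e Polonaise de Math\'ematique},
17:117--118, 1938.

\bibitem{Od1981}
Piergiorgio Odifreddi. Strong reducibilities. \emph{Bulletin of the American
Mathematical Society (New Series)}, 4(1):37--86, 1981.

\bibitem{Po1944}
Emil L.~Post. Recursively enumerable sets of positive integers and their
decision problems. \emph{Bulletin of the American Mathematical Society},
50:284--316, 1944.

\bibitem{RSZ2026}
Linus Richter, Frank Stephan and Xiaoyan Zhang. Chains and antichains inside
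many-one degrees and variants. arXiv:2607.06218, 2026.

\bibitem{Ro1967}
Hartley Rogers, Jr. \emph{Theory of Recursive Functions and Effective
Computability}. McGraw-Hill, 1967.

\bibitem{Sh1959}
Joseph R.~Shoenfield. On degrees of unsolvability.
\emph{Annals of Mathematics}, 69:644--653, 1959.

\bibitem{We2022}
David J.~Webb. \emph{On New Notions of Algorithmic Dimension, Immunity, and
Medvedev Degree}. PhD thesis, arXiv:2209.05659, 2022.

\bibitem{Yo1966}
Paul R.~Young. Linear orderings under one-one reducibility.
\emph{The Journal of Symbolic Logic}, 31(1):70--85, 1966.

\end{thebibliography}

\end{document}
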